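\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\cconv}{\overline{\mathrm{conv}}}

\begin{document}

\title[Almost orthogonality in convex-transitive spaces]
{Almost orthogonality and compact operators in convex-transitive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a convex-transitive Banach space is isometrically a Hilbert space if, for each $\epsilon>0$, some subspace of finite codimension is $\epsilon$-orthogonal to some unit vector in the sense of Birkhoff and James. On every other convex-transitive space there is $c>0$ such that $\|\I+K\|\geq 1+c\|K\|$ for all compact operators $K$. For reflexive spaces these statements follow from recent work of Wu and Tcaciuc. We prove them for non-reflexive spaces. There the inequality extends to Asplund operators and to strong Radon--Nikod\'ym operators, and $c=1/110$ works for all weakly compact operators. On the other hand, every Banach space is $1$-complemented in a convex-transitive space with a $\sqrt2$-complemented hyperplane.
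\end{abstract}

\maketitle

\section{Introduction}
The background of this paper is the \textit{Banach--Mazur rotation problem} \cite[p.~242]{Ba}. Let $X\neq\{0\}$ be a real Banach space with closed unit ball $\B_X$ and unit sphere $\Sp_X$. Let $\G_X$ be its group of \emph{rotations}, that is, of surjective linear isometries. The space is \emph{transitive} if the orbit $\G_X(x)$ of each $x\in\Sp_X$ is the whole sphere, \emph{almost transitive} if these orbits are dense in the sphere, and \emph{convex-transitive} if $\cconv(\G_X(x))=\B_X$ for each $x\in\Sp_X$. It is \emph{asymptotically transitive} if any unit vector can be mapped to any other by automorphisms $T$ with $\|T\|$ and $\|T^{-1}\|$ arbitrarily close to $1$. The problem reads:
\begin{flushleft}
($\mathbf{Q}_{\mathrm{BM}}$)\ \textit{Must a separable transitive Banach space be a Hilbert space?}
\end{flushleft}
Here and below, Hilbert space is meant in the isometric sense. The surveys \cite{BR} and \cite{CFR} describe the history of the subject.

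Many partial answers combine a transitivity condition with some trace of orthogonality. We write $J_Z$ for the inclusion of a subspace $Z$ into $X$. Each of the following conditions forces $X$ to be a Hilbert space.
\begin{enumerate}
\item[(A)] $X$ is almost transitive and has a $1$-complemented hyperplane (Randrianantoanina \cite{Ra}).
\item[(B)] $X$ is asymptotically transitive and has a $(1+\epsilon)$-complemented hyperplane for each $\epsilon>0$ (Talponen \cite{Ta1}).
\item[(C)] $X$ is asymptotically transitive, and for each $c>0$ there are a finite-codimensional subspace $Z$ and a compact operator $K\colon Z\to X$ with $\|J_Z+K\|<1+c\|K\|$ (Wu \cite{Wu} and, independently, Tcaciuc).
\end{enumerate}
Lower bounds for $\|\I+K\|$ on $L^p$ go back to Benyamini and Lin \cite{BL}. The introduction of \cite{Wu} reports Tcaciuc's result and other recent work, including work on rotations of convex-transitive spaces that fix a subspace of finite codimension. Randrianantoanina asked:
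\begin{flushleft}
($\mathbf{Q}_{\mathrm{R}}$)\ \textit{Does} (A) \textit{remain sufficient when $X$ is only convex-transitive?}
\end{flushleft}
Our starting point is Talponen's partial answer \cite[Theorem~5.3]{Ta2}. It states that a convex-transitive space is a Hilbert space if it has a $1$-dimensional projection $P$ with $\|P\|=\|\I-P\|=1$ and a weakly locally uniformly rotund point. In \cite[Theorem~5.1]{Ta2} the last assumption is replaced by other conditions on the weak topology of the sphere.

We remove all assumptions on the geometry of the norm, and we do not require a projection on $X$. The main result (Theorem \ref{main}) is the following.

\smallskip
\noindent\textit{Let $X$ be convex-transitive. Suppose that for each $\epsilon>0$ there are $u\in\Sp_X$ and a finite-codimensional subspace $Z$ such that}
\begin{equation}\label{eq:orth}
\|z\|\leq(1+\epsilon)\|z+tu\|\qquad(z\in Z,\ t\in\R).
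\end{equation}
\textit{Then $X$ is a Hilbert space. If a convex-transitive space $X$ is not a Hilbert space, then there is $c>0$ such that}
\begin{equation}\label{eq:daug}
\|J_Z+K\|\geq 1+c\|K\|
\end{equation}
\textit{for every finite-codimensional subspace $Z$ and every compact $K\colon Z\to X$.}
\smallskip

Reflexive convex-transitive spaces are almost transitive, so for them this follows from (C), which we quote. Our contribution is the non-reflexive case, and there much more is true. The estimate \eqref{eq:daug} holds as soon as $X/Z$ is an Asplund space and $K$ factors through an Asplund space. For $Z=X$ it also holds for strong Radon--Nikod\'ym operators (Theorem \ref{operators}). For weakly compact operators on $X$ one can take $c=1/110$, whatever the space (Theorem \ref{universal}). For comparison, \cite{Wu} gives the constant $2^{-28}$ for locally compact Lipschitz maps on non-superreflexive asymptotically transitive spaces.

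The proofs of (A)--(C) carry an orthogonality relation from one unit vector to all the others. Convex hulls of orbits do not allow this, see Remark \ref{at}. We use instead the finite configurations which James found in all non-reflexive spaces. In a convex-transitive space each vector and each functional of such a configuration can be taken from a prescribed orbit. This allows us to put two copies of a hypothetical counterexample in a position where their effects add up, which eventually contradicts a trivial bound.

Section 2 collects the tools. In Section 3 we show that a slice of the ball cannot be pushed inwards while staying close to the ball, and we deduce the results for non-reflexive spaces. Section 4 deals with universal constants. It also contains a construction which shows that a $\sqrt2$-complemented hyperplane puts no restriction on the subspaces of a convex-transitive space. The characterizations of Hilbert spaces are in Section 5.

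\subsection{Preliminaries}
Subspaces are closed, and $L(X)$ denotes the bounded operators on $X$. We work with real scalars. The main result passes to complex spaces by restriction of scalars.

Rotations act on $X^*$ by $Tf=f\circ T^{-1}$. Several arguments apply equally to $X$ and to $X^*$. We therefore let $(E,F)$ stand for either $(X,X^*)$ or $(X^*,X)$, and in both cases we write $f(x)$ for the pairing of $x\in E$ with $f\in F$. By the Hahn--Banach theorem, $X$ is convex-transitive exactly when
\begin{equation}\label{eq:ct}
\sup_{T\in\G_X}f(Tx)=\|f\|\,\|x\|\qquad(x\in E,\ f\in F).
\end{equation}
For $f\in\Sp_F$ and $\delta>0$ we consider the \emph{slice} $S(f,\delta)=\{x\in\B_E\mid f(x)>1-\delta\}$.

Put $\sigma_{ij}=1$ for $j\leq i$ and $\sigma_{ij}=-1$ for $j>i$. Non-reflexivity enters through the fact that $J$-convex spaces are reflexive (see \cite{Ja}, \cite{SS} and \cite[Chapter~11]{Pi}).

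\begin{theorem}[James, Sch\"affer--Sundaresan]\label{james}
If $X$ is not reflexive, then for all $n\in\N$ and $\eta>0$ there are $y_1,\dots,y_n\in\B_X$ with $\|\sum_{j=1}^n\sigma_{ij}y_j\|>n-\eta$ for $i=1,\dots,n$.
\end{theorem}

We need two facts about Asplund spaces, see \cite{NP}. First, if $Y$ is Asplund, then each non-empty bounded subset of $Y^*$ has non-empty relatively weak$^*$ open subsets of arbitrarily small diameter. Second, $Y$ is Asplund if it has a subspace $Y_0$ such that $Y_0$ and $Y/Y_0$ are Asplund. An \emph{Asplund operator} is one that factors through an Asplund space.

A closed bounded convex set $D$ has the \emph{Radon--Nikod\'ym property} (RNP) if all $D$-valued martingales converge almost surely. By a theorem of Phelps and Bourgain, the functionals that strongly expose such a set are norm dense in the dual, see \cite[Chapter~3]{Bo}. We call $K\in L(X)$ a \emph{strong Radon--Nikod\'ym operator} if $\overline{K(\B_X)}$ has the RNP. Weakly compact operators belong to both classes, since they factor through reflexive spaces \cite{DFJP} and weakly compact convex sets have the RNP.

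For $L\in L(X)$ let
\[
\nu(L)=\lim_{t\to0^+}\frac{\|\I+tL\|-1}{t}.
\]
This is the supremum of the numerical range of $L$ (see \cite{BD}), and $|\nu(L)|\leq\|L\|$. From $e^{tL}=\lim_n(\I+tL/n)^n$ we get $\|e^{tL}\|\leq e^{t\nu(L)}$ for $t>0$. Hence $\|\I+tL\|\leq1+t\nu(L)+O(t^2)$, uniformly for $L$ in bounded sets. Taking $t=\sqrt\eta$ gives, with the same uniformity,
\begin{equation}\label{eq:nu}
h(Lx)\leq\nu(L)+O(\sqrt\eta)\quad\text{if }x\in\B_X,\ h\in\B_{X^*},\ h(x)>1-\eta.
\end{equation}

Finally, we state the special case of \cite[Theorem~1.2]{Wu} that we need. It is used only in Section 5.

\begin{theorem}[Wu, Tcaciuc]\label{wu}
Let $X$ be an infinite-dimensional almost transitive space which is not a Hilbert space. Then there is $c>0$ such that \eqref{eq:daug} holds for every finite-codimensional subspace $Z$ and every compact operator $K\colon Z\to X$.
\end{theorem}

\section{Machinery}
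The first lemma is the only use of convex-transitivity in our estimates for non-reflexive spaces.

\begin{lemma}\label{place}
Let $X$ be convex-transitive and non-reflexive. Let $v\in\Sp_E$, $f_1,\dots,f_n\in\Sp_F$ and $\eta>0$. Then there are $x_1,\dots,x_n\in\Sp_E$ with $x_1=v$ and rotations $T_1,\dots,T_n$ such that
\[
\sigma_{ij}\,(T_if_i)(x_j)>1-\eta\qquad(1\leq i,j\leq n).
\]
\end{lemma}
\begin{proof}
There are $y_j\in\B_E$ and $h_i\in\B_F$ such that
\begin{equation}\label{eq:sum}
\sum_{i,j}\sigma_{ij}h_i(y_j)>n^2-\eta.
\end{equation}
For $E=X$ this follows from Theorem \ref{james}. For $E=X^*$ we exchange vectors and functionals and reverse the order, using $\sigma_{ij}=\sigma_{n+1-j,\,n+1-i}$.

By \eqref{eq:ct} we can replace each $y_j$ by a point $x_j$ of the orbit of $v$ which almost norms $\sum_i\sigma_{ij}h_i$, so that \eqref{eq:sum} stays true. In the same way we then replace each $h_i$ by some $T_if_i$. No term of the sum exceeds $1$, so every term exceeds $1-\eta$. One further rotation, applied to all vectors and functionals, makes $x_1=v$.
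\end{proof}

The next lemma finds a whole slice of $\B_{X^*}$ close to a single ball. Its proof is the minimality argument familiar from the theory of usco maps \cite[Chapter~7]{Ph}. By a \emph{support functional} of $v\neq0$ we mean an $h\in\B_{X^*}$ with $h(v)=\|v\|$.

\begin{lemma}\label{select}
Let $A$ be an operator from $X$ into an Asplund space $Y$. Let $M\subset Y^*$ be weak$^*$ compact, let $U\subset X\setminus\{0\}$ be open and non-empty, and let $a,\epsilon>0$. Suppose that each $v\in U$ has a support functional in $A^*(M)+a\B_{X^*}$. Then there are $v\in U$, $\phi\in A^*(M)$ and $\delta>0$ such that
\[
\|h-\phi\|\leq a+\epsilon\quad\text{for all }h\in S(v/\|v\|,\delta)\subset\B_{X^*}.
\]
\end{lemma}
\begin{proof}
For $v\in U$ let $M_v$ be the set of all $y^*\in M$ such that $\|h-A^*y^*\|\leq a$ for some support functional $h$ of $v$. These sets are weak$^*$ compact and non-empty. By Zorn's lemma there is a minimal weak$^*$ compact set $N\subset M$ which meets all of them. Choose a non-empty relatively weak$^*$ open set $O\subset N$ such that $A^*(O)$ has diameter at most $\epsilon/2$, and fix $\phi\in A^*(O)$.

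By minimality, some $v\in U$ has no support functional in the weak$^*$ compact set
\[
C=\B_{X^*}\cap\big(A^*(N\setminus O)+a\B_{X^*}\big).
\]
So either $C$ is empty or $\max_{k\in C}k(v)<\|v\|$. In both cases there is a ball $v+r\B_X\subset U$, $r>0$, none of whose points has a support functional in $C$. Therefore, for each $x\in\B_X$, the point $v+rx$ has a support functional $k$ with $\|k-\phi\|\leq a+\epsilon/2$. If $h\in\B_{X^*}$ and $h(v)>\|v\|-r\epsilon/2$, then
\[
rh(x)\leq\|v+rx\|-h(v)=k(v)+rk(x)-h(v)\leq rk(x)+r\epsilon/2 .
\]
Thus $(h-\phi)(x)\leq a+\epsilon$ for all $x\in\B_X$.
\end{proof}

A strong Radon--Nikod\'ym operator is almost constant on many slices. This idea is standard in the theory of the Daugavet property \cite{KSSW}. We need a version which keeps track of $\nu$.

\begin{lemma}\label{expose}
Let $L\in L(X)$ and $\beta<\nu(L)$.
\begin{enumerate}
\item[(i)] If $L$ is a strong Radon--Nikod\'ym operator, then there are $f\in\Sp_{X^*}$ and $u\in X$ with $f(u)>\beta$ and $\sup_{x\in S(f,\delta)}\|Lx-u\|\to0$ as $\delta\to0$.
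\item[(ii)] If $L$ is weakly compact, then there are also $v\in\Sp_X$ and $\phi\in X^*$ with $\phi(v)>\beta$ and $\sup_{h\in S(v,\delta)}\|L^*h-\phi\|\to0$ as $\delta\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $t\to0^+$ we have $\|(\I-tL)^{-1}\|^{-1}=1-t\nu(L)+o(t)$. An operator and its adjoint have the same norm. Hence there are $t>0$, $v_0\in\Sp_X$ and $f_0\in\Sp_{X^*}$ with
\[
\|v_0-tLv_0\|<1-t\beta,\qquad\|f_0-tL^*f_0\|<1-t\beta .
\]

(i) The closure $D$ of $\{(f_0(x),Lx)\mid x\in\B_X\}$ is a convex subset of $[-1,1]\times\overline{L(\B_X)}$, so it has the RNP. Choose $(\lambda,g)\in\R\times X^*$ close to $(1,0)$ which strongly exposes $D$, say at $(r,u)$. Let $f$ be the normalization of $\lambda f_0+L^*g$. If $x_k\in\B_X$ and $f(x_k)\to1$, then $(f_0(x_k),Lx_k)$ is a maximizing sequence for $(\lambda,g)$ in $D$, so $Lx_k\to u$. Since $f$ is as close to $f_0$ as we wish, we may assume that $\|f-tL^*f\|<1-t\beta$. Then
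\[
1-tf(u)=\lim_k\,(f-tL^*f)(x_k)<1-t\beta .
\]

(ii) Apply the same argument to $L^*$ and $v_0$. The resulting element $\lambda v_0+L^{**}g$ of $X^{**}$ lies in $X$, because $L$ is weakly compact.
\end{proof}

Passing to a resolvent makes $\nu$ large.

\begin{lemma}\label{resolvent}
Let $0<c<1/5$ and let $K\in L(X)$ be non-zero with $\|\I+K\|\leq1+c\|K\|$. Then there is $R\in L(X)$ such that $L=KR$ satisfies
\[
\|\I-L\|\leq(1-5c)^{-1}\quad\text{and}\quad\nu(L)\geq3/4 .
\]
\end{lemma}
\begin{proof}
Put $s=5/\|K\|$. We have $\I-sK=(1+s)\I-s(\I+K)$ and $\|s(\I+K)\|\leq s+5c$. Hence $\I-sK$ has an inverse $T$ with $\|T\|\leq(1-5c)^{-1}$. Let $L=\I-T=-sKT$. Since $\|T^{-1}\|\geq4$, we have $\inf_{v\in\Sp_X}\|Tv\|\leq1/4$. The bound for $\nu(L)$ now follows from $\|v+tLv\|\geq1+t-t\|Tv\|$ for $v\in\Sp_X$ and $t>0$.
\end{proof}

\section{Slices and almost orthogonal subspaces}
In $c_0$ a thin slice determined by $e_1^*$ stays inside the unit ball when it is translated by $-e_1$. In a uniformly convex space every thin slice can be translated in this way. Non-reflexive convex-transitive spaces behave differently.

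\begin{theorem}\label{slices}
Let $X$ be convex-transitive and non-reflexive, and let $(E,F)$ be $(X,X^*)$ or $(X^*,X)$. For each $\beta>0$ there is $\epsilon>0$ such that
\[
\sup_{x\in S(f,\delta)}\|x-u\|>1+\epsilon
\]
whenever $f\in\Sp_F$, $u\in E$, $f(u)\geq\beta$ and $\delta>0$.
\end{theorem}
\begin{proof}
Call $(f,u)\in\Sp_F\times E$ an \emph{$(\epsilon,\delta)$-pair} if
\[
\|x\|\leq1+\delta\ \text{ and }\ f(x)\geq1-\delta\quad\Longrightarrow\quad\|x-u\|\leq1+\epsilon .
\]
This property is preserved when $\delta$ is decreased, and when one rotation is applied to both $f$ and $u$. Let $m(\epsilon)$ be the supremum of $f(u)$ over all $(\epsilon,\delta)$-pairs with arbitrary $\delta>0$. The function $m$ is non-decreasing and $0\leq m(\epsilon)\leq2+\epsilon$. Put $m_0=\lim_{\epsilon\to0^+}m(\epsilon)$.

If $\|x-u\|\leq1+\epsilon$ on $S(f,\delta)$, then $(f,u)$ is a $(2\epsilon,\delta')$-pair for $\delta'=\min(\epsilon,\delta/2)$. This is seen by comparing $x$ with $x/(1+\delta')$. So it suffices to prove that $m_0=0$.

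Suppose that $m_0>0$, and fix $0<\kappa<m_0$ and $0<\epsilon<\min(1,\kappa)$. We will show that
\begin{equation}\label{eq:gain}
m(\epsilon)\geq(3\kappa-\epsilon)/2 .
\end{equation}
Letting $\epsilon\to0$ and $\kappa\to m_0$ then gives $m_0\geq 3m_0/2$, which is absurd.

\textit{Step 1: choosing and placing the pairs.}
Take an $(\epsilon,\delta_0)$-pair $(f_0,u_0)$ with $f_0(u_0)>\kappa$ and $\delta_0\leq\epsilon$. Fix an integer $n\geq6/\delta_0$. For $i=1,\dots,n$ choose recursively an $(\epsilon_i,\delta_i)$-pair $(f_i,u_i)$ with
\[
f_i(u_i)>\kappa,\qquad\epsilon_i=\frac{\delta_{i-1}}{4n},\qquad\delta_i\leq\epsilon_i .
\]
Put $\eta=\delta_n/10$.

For $\lambda>0$ pick $e\in\Sp_E$ with $f_0(e)>1-\lambda^2$, and put $w=e+\lambda u_0$. If $\lambda$ is small enough, then $\|w\|\geq f_0(w)>1+\lambda\kappa$, and $v=w/\|w\|$ satisfies $f_0(v)>1-\eta$. Fix such a $\lambda$. Every $h\in\B_F$ with $h(v)$ sufficiently close to $1$ satisfies
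\[
1+\lambda h(u_0)\geq h(w)>1+\lambda\kappa ,
\]
and hence $h(u_0)>\kappa$. Apply Lemma \ref{place} to $v$ and $f_1,\dots,f_n$ with a sufficiently small error, and replace $(f_i,u_i)$ by $(T_if_i,T_iu_i)$ for $1\leq i\leq n$. We obtain unit vectors $x_1=v,x_2,\dots,x_n$ such that
\begin{equation}\label{eq:config}
\sigma_{ij}f_i(x_j)>1-\eta\quad\text{and}\quad f_i(u_0)>\kappa\qquad(1\leq i,j\leq n).
\end{equation}
In particular $f_i(v)>1-\eta$ for $0\leq i\leq n$.

\textit{Step 2: $f_0$ almost vanishes at some $u_j$.}
By \eqref{eq:config} we have $\|x_j-u_j\|\leq1+\epsilon_j$. For $1\leq i<j\leq n$ this gives
\[
f_i(u_j)\leq f_i(x_j)+1+\epsilon_j\leq\eta+\epsilon_j\leq2\epsilon_j\leq\frac{\delta_i}{2n}.
\]
Put $y_i=v-\sum_{j>i}u_j$ for $0\leq i\leq n$. We check by downward induction that $\|y_i\|\leq1+\delta_i$. This is clear for $i=n$. Suppose that it holds for some $i\geq1$. Since
\[
f_i(y_i)\geq1-\eta-\delta_i/2\geq1-\delta_i ,
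\]
we get $\|y_{i-1}\|=\|y_i-u_i\|\leq1+\epsilon_i\leq1+\delta_{i-1}$, as required.

It follows that $\|u_1+\dots+u_n\|\leq3$. So we can fix $j\geq1$ with $f_0(u_j)\leq3/n\leq\delta_0/2$. We also have $f_0(u_j)\geq f_0(v)-\|v-u_j\|\geq-\eta-\epsilon_j$. Thus
\begin{equation}\label{eq:null}
-\epsilon\leq f_0(u_j)\leq\delta_0/2 .
\end{equation}

\textit{Step 3: adding two pairs.}
Evaluation at $v$ shows that $\|f_0+f_j\|>2-2\eta$. Put
\[
f=\frac{f_0+f_j}{\|f_0+f_j\|},\qquad u=u_0+u_j .
\]
Let $\|x\|\leq1+\eta$ and $f(x)\geq1-\eta$. Then $(f_0+f_j)(x)\geq2-4\eta$, so $f_0(x)$ and $f_j(x)$ are both at least $1-5\eta=1-\delta_n/2$. The pair $(f_j,u_j)$ gives $\|x-u_j\|\leq1+\epsilon_j\leq1+\delta_0$, and \eqref{eq:null} gives $f_0(x-u_j)\geq1-\delta_0$. The pair $(f_0,u_0)$ now gives $\|x-u\|\leq1+\epsilon$. Hence $(f,u)$ is an $(\epsilon,\eta)$-pair. Finally,
\[
(f_0+f_j)(u)=f_0(u_0)+f_j(u_0)+f_j(u_j)+f_0(u_j)>3\kappa-\epsilon>0
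\]
and $\|f_0+f_j\|\leq2$. This proves \eqref{eq:gain}.
\end{proof}

The next result rules out \eqref{eq:orth} for small $\epsilon$. In place of a subspace of finite codimension it allows any operator into an Asplund space.

\begin{theorem}\label{orth}
Let $X$ be convex-transitive and non-reflexive. There is $\epsilon\in(0,1)$ with the following property. For every $u\in\Sp_X$ and every operator $A$ from $X$ into an Asplund space there are $z\in X$ and $t\in\R$ such that
\[
\|z\|>(1+\epsilon)\|z+tu\|+\|Az\| .
\]
\end{theorem}
\begin{proof}
Choose $\epsilon\in(0,1)$ so that the conclusion of Theorem \ref{slices}, for $E=X^*$ and $\beta=1/3$, holds with $2\epsilon$ in place of $\epsilon$. Put $a=1+\epsilon$. Suppose that $u\in\Sp_X$ and $A\colon X\to Y$, with $Y$ Asplund, satisfy
\[
\|z\|\leq a\|z+tu\|+\|Az\|\qquad(z\in X,\ t\in\R).
\]
Equip $X\times Y$ with the norm $a\|x\|+\|y\|$. For $h\in\B_{X^*}$ the formula $(z+tu,Az)\mapsto h(z)$ defines a functional of norm at most $1$ on a linear subspace of $X\times Y$. The Hahn--Banach theorem gives $h'\in a\B_{X^*}$ and $y^*\in\B_{Y^*}$ with $h(z)=h'(z+tu)+y^*(Az)$ for all $z$ and $t$. Thus $h'(u)=0$ and $h=h'+A^*y^*$. In particular
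\begin{equation}\label{eq:split}
\|h-A^*y^*\|\leq a,\qquad\|A^*y^*\|\leq3,\qquad(A^*y^*)(u)=h(u).
\end{equation}

Let $U=\{v\in X\mid\|v-u\|<1/12\}$ and
\[
M=\{y^*\in\B_{Y^*}\mid\|A^*y^*\|\leq3,\ (A^*y^*)(u)\geq3/4\}.
\]
The set $M$ is weak$^*$ compact. A support functional $h$ of a point of $U$ satisfies $h(u)\geq5/6$, so it lies in $A^*(M)+a\B_{X^*}$ by \eqref{eq:split}. Lemma \ref{select} gives $v\in U$, $\phi\in A^*(M)$ and $\delta>0$ such that $\|h-\phi\|\leq1+2\epsilon$ for all $h\in S(v/\|v\|,\delta)$. But $\phi(v)\geq3/4-3/12=1/2$ and $\|v\|\leq13/12$, so $\phi(v/\|v\|)>1/3$. This contradicts the choice of $\epsilon$.
\end{proof}

\begin{theorem}\label{operators}
Let $X$ be convex-transitive and non-reflexive. There is $c>0$ such that $\|J_Z+K\|\geq1+c\|K\|$ for every non-zero operator $K\colon Z\to X$ of either of the following kinds:
\begin{enumerate}
\item[(i)] $Z$ is a subspace such that $X/Z$ is Asplund, and $K$ is an Asplund operator;
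\item[(ii)] $Z=X$, and $K$ is a strong Radon--Nikod\'ym operator.
\end{enumerate}
\end{theorem}
\begin{proof}
It is enough to find a constant for each case separately.

(i) Let $\epsilon$ be given by Theorem \ref{orth}. Choose $0<\gamma<1/5$ with $1+4\gamma\leq(1+\epsilon)(1-5\gamma)$, and put $c=\gamma^2$. Suppose that $\|J_Z+K\|\leq1+c\|K\|$. With $s=1/(\gamma\|K\|)$ we have
\begin{equation}\label{eq:below}
\|z-sKz\|\geq(1+s)\|z\|-s\|z+Kz\|\geq(1-\gamma)\|z\|\qquad(z\in Z).
\end{equation}
Since $\|sK\|=1/\gamma$, there is $z_0\in Z$ such that $\|z_0\|\leq2\gamma$ and $u=-sKz_0$ has norm $1$. Applying \eqref{eq:below} to $z+tz_0$ gives
\[
(1-\gamma)\|z\|\leq\|z+tu\|+4\gamma|t|+s\|Kz\| .
\]
As $|t|\leq\|z\|+\|z+tu\|$, we obtain
\[
(1-5\gamma)\|z\|\leq(1+4\gamma)\|z+tu\|+s\|Kz\| .
\]
Factor $K$ through an Asplund space $Y_0$. A suitable multiple $A_0\colon Z\to Y_0$ of the first factor then satisfies $\|z\|\leq(1+\epsilon)\|z+tu\|+\|A_0z\|$ for $z\in Z$ and $t\in\R$. Consequently
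\begin{equation}\label{eq:extend}
\|x\|\leq(1+\epsilon)\|x+tu\|+\|A_0z\|+3\|x-z\|\qquad(x\in X,\ z\in Z,\ t\in\R).
\end{equation}

Let $Y$ be the quotient of $Y_0\oplus_1X$ by the subspace $\{(A_0z,-z)\mid z\in Z\}$. The operator $[(y,x)]\mapsto x+Z$ maps $Y$ onto $X/Z$, and $y\mapsto[(y,0)]$ is an isomorphism of $Y_0$ onto its kernel. Hence $Y$ is Asplund. Define $A\colon X\to Y$ by $Ax=3[(0,x)]$, so that
\[
\|Ax\|=3\inf_{z\in Z}\big(\|A_0z\|+\|x-z\|\big).
\]
By \eqref{eq:extend} we have $\|x\|\leq(1+\epsilon)\|x+tu\|+\|Ax\|$ for all $x$ and $t$. This contradicts Theorem \ref{orth}.

(ii) Let $\epsilon$ be given by Theorem \ref{slices} for $E=X$ and $\beta=1/2$. Choose $0<c<1/5$ with $(1-5c)^{-1}<1+\epsilon$. If $\|\I+K\|\leq1+c\|K\|$, then Lemma \ref{resolvent} gives $L=KR$ with $\|\I-L\|<1+\epsilon$ and $\nu(L)\geq3/4$. This is a strong Radon--Nikod\'ym operator, since $L(\B_X)\subset\|R\|K(\B_X)$. Take $f$ and $u$ from Lemma \ref{expose}(i) with $f(u)>1/2$. For small $\delta$ and all $x\in S(f,\delta)$ we get
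\[
\|x-u\|\leq\|\I-L\|+\|Lx-u\|\leq1+\epsilon ,
\]
contrary to Theorem \ref{slices}.
\end{proof}

Taking $K=-\I$ recovers the known fact that a convex-transitive space which is Asplund or has the RNP is reflexive, see \cite[Section~6]{BR}.

\section{Interlude: Universal constants}
The proof of Theorem \ref{slices} gives no control of the constants. For weakly compact operators we can use slices of $\B_X$ and of $\B_{X^*}$ at the same time, and then configurations of three vectors are enough.

\begin{theorem}\label{universal}
Let $X$ be convex-transitive and non-reflexive. Then
\[
\|\I+K\|\geq1+\frac{\|K\|}{110}
\]
for every weakly compact $K\in L(X)$. Moreover, $\|Q\|>1.09$ for every projection $Q\neq\I$ on $X$ whose kernel is reflexive.
\end{theorem}
\begin{proof}
\textit{Claim.} Let $L$ be weakly compact, $a\geq1$, $\|\I-L\|\leq a$ and $\beta<\nu(L)$. Then there is a weakly compact $L'$ with
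\[
\|\I-L'\|\leq a^2\quad\text{and}\quad\nu(L')>2\beta-(a^2+2a-3).
\]

Take $f,u,v,\phi$ from Lemma \ref{expose}. For $\eta>0$ apply Lemma \ref{place} with $E=X$, $n=3$ and $f_1=f_2=f_3=f$. Write
\[
h_i=T_if,\qquad w=T_3u,\qquad M=T_3LT_3^{-1},\qquad L'=L+M-LM .
\]
Then $L'$ is weakly compact, and $\I-L'=(\I-L)(\I-M)$ has norm at most $a^2$. Below, $o(1)$ refers to $\eta\to0$, and all the objects involved stay bounded. We have $h_i(x_j)=\sigma_{ij}+o(1)$. In particular each $h_i$ lies in $S(v,\eta)$ and each $T_3^{-1}x_j$ lies in $S(f,\eta)$. Hence
\[
\|L^*h_i-\phi\|=o(1),\qquad\|Mx_j-w\|=o(1)\qquad(1\leq i,j\leq3).
\]
It follows that
\begin{align*}
-a&\leq h_1((\I-L)x_2)=-1-\phi(x_2)+o(1),\\
-a&\leq h_2((\I-M)x_3)=-1-h_2(w)+o(1),\\
a^2&\geq h_2((\I-L')x_2)=1-\phi(x_2)-h_2(w)+\phi(w)+o(1).
\end{align*}
Together these give $\phi(w)\leq a^2+2a-3+o(1)$. On the other hand, $h_3(v)>1-\eta$ and
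\[
h_3(L'v)=\phi(v)+f(u)-\phi(w)+o(1).
\]
Since $\phi(v)+f(u)>2\beta$, the claim follows from \eqref{eq:nu} when $\eta$ is small.

Apply the claim twice. The resulting operator $L''$ satisfies $\nu(L'')\leq\|L''\|\leq1+a^4$. Therefore
\[
4\beta-2(a^2+2a-3)-(a^4+2a^2-3)\leq1+a^4
\]
for every $\beta<\nu(L)$, that is,
\begin{equation}\label{eq:poly}
\nu(L)\leq\tfrac12a^4+a^2+a-2 .
\end{equation}

If a non-zero weakly compact $K$ satisfied $\|\I+K\|\leq1+\|K\|/110$, then Lemma \ref{resolvent} would give a weakly compact $L$ with $\|\I-L\|\leq22/21$ and $\nu(L)\geq3/4$. But for $a=22/21$ the right side of \eqref{eq:poly} is less than $0.748$.

For the last assertion take $L=\I-Q$. It is weakly compact and fixes a unit vector, so $\nu(L)\geq1$. For $a=1.09$ the right side of \eqref{eq:poly} is less than $0.99$.
\end{proof}

On $L^1(0,1)$ and $L^\infty(0,1)$ every projection onto a hyperplane has norm at least $2$. One might expect $2$ to be the right constant above. The following construction disproves this.

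\begin{theorem}\label{example}
Every Banach space $Y$ is isometric to a $1$-complemented subspace of a convex-transitive space $X$ which contains an isomorphic copy of $c_0$ and has a $1$-dimensional projection $P$ with
\[
\|P\|=1\quad\text{and}\quad\|\I-P\|\leq\sqrt2 .
\]
\end{theorem}

Embedding theorems without the condition on $P$ go back to Lusky \cite{Lu}. We adjoin rotations freely and multiply contractions along paths in a tree, in the spirit of \cite{Boz}. The projection is controlled by a weighted supremum over words, a device of Rota and Strang \cite{RS}.

\begin{proof}
Put $a=1+\sqrt2$ and $b=a+1$, so that $a+b=a^2$. Call a triple $(X,\Gamma,P)$ \emph{admissible} if $\Gamma$ is a group acting by rotations on the Banach space $X$, and $P$ is a $1$-dimensional projection on $X$ with $\|P\|=1$ and $\|\I-bP\|\leq a$.

\textit{Claim.} For each admissible triple $(X,\Gamma,P)$ there is an admissible triple $(X',\Gamma',P')$ such that:
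\begin{enumerate}
\item $X$ is a $1$-complemented subspace of $X'$, and $X'$ contains a copy of $c_0$;
\item $\Gamma$ is a subgroup of $\Gamma'$, its action on $X'$ extends its action on $X$, and $P'$ extends $P$;
\item $\B_X\subset\cconv(\Gamma'x)$ for every $x\in\Sp_X$.
\end{enumerate}

Assume the claim. Start from $X_0=Y\oplus_\infty\R$, the trivial group and the projection onto $\R$, and iterate to get $X_0\subset X_1\subset\cdots$. Let $X$ be the completion of the union. The groups and the projections pass to $X$, and $Y$ is $1$-complemented in $X$. By (3), the orbit of each unit vector of $\bigcup_nX_n$ has closed convex hull $\B_X$. The unit vectors with this property form a closed set, so $X$ is convex-transitive. Finally,
\[
\|\I-P\|\leq\frac{b-1}{b}+\frac{\|\I-bP\|}{b}\leq\frac{2a}{b}=\sqrt2 .
\]
It remains to prove the claim.

\textit{Step 1: the tree.}
Take a symbol $s_{A,j}$ for each contraction $A\in L(X)$ and each $j\in\N$. Let $\Gamma'$ be the free product of $\Gamma$ and the free group on these symbols. Consider the graph with vertex set $\Gamma'/\Gamma$ which has one edge, directed from $gs\Gamma$ to $g\Gamma$, for each $g\in\Gamma'$ and each symbol $s$. This graph is a tree \cite[Chapter~I, \S5]{Se}. Denote the vertex $\Gamma$ by $o$. Write $w\preceq v$ if there is a directed path, possibly of length zero, from $w$ to $v$. This path is unique. Its set of vertices is $[w,v]=\{q\mid w\preceq q\preceq v\}$, and we put $(w,v]=[w,v]\setminus\{w\}$.

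Let $V=\R[\Gamma']\otimes_{\R[\Gamma]}X$ be the induced module. It is the algebraic direct sum of the spaces $X_{g\Gamma}=gX$, which we norm by $\|gx\|=\|x\|$. We identify $X_o$ with $X$. To the edge given by $g$ and $s=s_{A,j}$ attach the contraction $gsx\mapsto gAx$ from $X_{gs\Gamma}$ to $X_{g\Gamma}$. For each vertex $v$ define a linear map $\pi_v\colon V\to X_v$ as follows. On $X_w$ it is the product of the contractions along $[w,v]$ if $w\preceq v$, and it is zero otherwise. Then $\pi_v$ is the identity on $X_v$, and $g\pi_vg^{-1}=\pi_{gv}$.

A \emph{letter} is an operator $g(\I-bP\pi_o)g^{-1}$ on $V$, where $g\in\Gamma'$. Its \emph{site} is the vertex $q=go$. It has the form $\I-bP_0\pi_q$, where $P_0\in L(X_q)$, $\|P_0\|=1$ and $\|\I-bP_0\|\leq a$. A \emph{word} $W$ of length $|W|\geq0$ is a sequence of $|W|$ letters, acting as their product. For $z\in V$ put
\[
p(z)=\sup\{a^{-|W|}\|\pi_vWz\|\mid v\text{ a vertex},\ W\text{ a word}\}.
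\]

\textit{Step 2: $p$ extends the norm of each $X_w$.}
Let $x\in X_w$ with $\|x\|\leq1$. By induction on the length, $Wx$ lies in the sum of $X_w$ and those $X_r$ for which $r\succeq w$ and $r$ is a site of $W$. In particular $\pi_vWx=0$ unless $w\preceq v$. We show, for all $v\succeq w$ simultaneously, that
\begin{equation}\label{eq:word}
\|\pi_vWx\|\leq a^N,\quad\text{where $N$ letters of $W$ have their sites in }[w,v].
\end{equation}
This is clear for the empty word. Suppose that it holds for $W$, and let $W'=(\I-bP_0\pi_q)W$. Then
\[
\pi_vW'x=\pi_vWx-b\pi_vP_0\pi_qWx .
\]
If $q\notin[w,v]$, the last term vanishes. So let $q\in[w,v]$. If $W$ has no site in $(q,v]$, the above description of $Wx$ shows that $\pi_vWx=\pi_v\pi_qWx$. Hence
\[
\|\pi_vW'x\|=\|\pi_v(\I-bP_0)\pi_qWx\|\leq a^{N+1}.
\]
If $W$ has a site in $(q,v]$, then $\|\pi_qWx\|\leq a^{N-1}$. Hence
\[
\|\pi_vW'x\|\leq a^N+ba^{N-1}=a^{N+1}.
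\]
This proves \eqref{eq:word}.

Thus $p$ is a finite $\Gamma'$-invariant seminorm on $V$ which agrees with the given norm on $X$. By its definition,
\[
\|\pi_oz\|\leq p(z)\quad\text{and}\quad p((\I-bP\pi_o)z)\leq a\,p(z).
\]
Let $X'$ be the completion of $V/\ker p$ and let $P'=P\pi_o$. The triple $(X',\Gamma',P')$ is admissible, (2) holds, and $\pi_o$ is a contractive projection onto $X$.

\textit{Step 3: convex combinations.}
Fix $x\in\Sp_X$ and a contraction $A\in L(X)$. Write $s_j=s_{A,j}$, $w_j=s_jo$ and $z_j=s_jx-Ax$. We show that
\begin{equation}\label{eq:czero}
1\leq p\Big(\sum_j\theta_jz_j\Big)\leq2
\end{equation}
for each finitely supported $(\theta_j)$ with $\max_j|\theta_j|=1$. The lower bound follows by applying the maps $\pi_{w_j}$. For the upper bound fix a vertex $v$ and a word $W$ of length $n$.

Suppose first that $o\not\preceq v$. Then $\pi_vWAx=0$. A directed path from $w_j$ to $v$ must avoid $o$, and $o$ separates its neighbours $w_j$ from each other. So $w_j\preceq v$ for at most one $j$, and \eqref{eq:word} gives $\|\pi_vW\sum_j\theta_jz_j\|\leq a^n$.

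Now suppose that $o\preceq v$, so that $[w_j,v]=\{w_j\}\cup[o,v]$. If $w_j$ is not a site of $W$, then $\pi_rWz_j=0$ for all $r\succeq o$. Indeed, this is true for the empty word. A new letter with site $q\neq w_j$ changes $\pi_rWz_j$ by $-b\pi_rP_0\pi_qWz_j$. This term vanishes if $q\notin[w_j,r]$. Otherwise $q\succeq o$, and it vanishes by induction.

Let $k$ be the number of indices $j$ for which $w_j$ is a site of $W$. For each of these, at most $n-k+1$ letters have their sites in $[w_j,v]$. By \eqref{eq:word},
\[
\Big\|\pi_vW\sum_j\theta_jz_j\Big\|\leq2k\,a^{n-k+1}\leq2a^n ,
\]
where we used $a\geq2$. This proves \eqref{eq:czero}.

So $(z_j)$ spans a copy of $c_0$ in $X'$, and $\frac1l\sum_{j\leq l}s_jx\to Ax$ as $l\to\infty$. Every point of $\B_X$ is of the form $Ax$ with $A$ a contraction. Hence (1) and (3) hold.
\end{proof}

\begin{remark}\label{at}
No such example is almost transitive. Indeed, let $X$ be almost transitive and non-reflexive, and let $Px=f(x)u$ with $\|f\|=\|u\|=f(u)=1$. Fix $n$ and take $y_j\in\B_X$ and $h_i\in\B_{X^*}$ as in \eqref{eq:sum}. Their mean $y=\frac1n\sum_jy_j$ has norm $1-o(1)$ as $\eta\to0$. After a rotation we may assume that $\|u-y\|=o(1)$, and then $f(y_j)=1-o(1)$ for all $j$. Hence $h_1((\I-P)y_1)=2-2/n+o(1)$, and so $\|\I-P\|=2$.
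\end{remark}

\section{Characterizations of Hilbert spaces}
We can now prove the main result. Condition (b) below is the non-strict Opial condition for nets, required in one direction only.

\begin{theorem}\label{main}
For a convex-transitive Banach space $X$ the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is a Hilbert space.
\item[(b)] There is $u\in\Sp_X$ such that $\liminf_\alpha\|z_\alpha\|\leq\liminf_\alpha\|z_\alpha+u\|$ for every bounded weakly null net $(z_\alpha)$.
\item[(c)] For each $\epsilon>0$ there are $u\in\Sp_X$ and a finite-codimensional subspace $Z$ such that $\|z\|\leq(1+\epsilon)\|z+tu\|$ for all $z\in Z$ and $t\in\R$.
\item[(d)] For each $c>0$ there are a finite-codimensional subspace $Z$ and a compact operator $K\colon Z\to X$ such that $\|J_Z+K\|<1+c\|K\|$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (a)$\Rightarrow$(b) follows by expanding $\|z_\alpha+u\|^2$.

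(b)$\Rightarrow$(c). Let $u$ be as in (b), and suppose that (c) fails for some $\epsilon$. By homogeneity, each finite-codimensional $Z$ contains a vector $z_Z$ with $\|z_Z\|>(1+\epsilon)\|z_Z+u\|$. The triangle inequality gives $1/2\leq\|z_Z\|\leq1+1/\epsilon$. Order the subspaces by reverse inclusion. Then $(z_Z)$ is a bounded weakly null net which violates (b).

(c)$\Rightarrow$(d). Take $u$ and $Z$ from (c) for some $\epsilon<c$. Clearly $u\notin Z$. On $Z_1=Z\oplus\R u$ define $K(z+tu)=-tu$. Then $\|K\|\geq1$ and $\|J_{Z_1}+K\|\leq1+\epsilon$.

(d)$\Rightarrow$(a). Compact operators are Asplund operators, so Theorem \ref{operators}(i) shows that $X$ is reflexive. Thus $\B_X$ has a strongly exposed point. By \eqref{eq:ct} this point lies in the closure of the orbit of every unit vector, so $X$ is almost transitive. If $X$ is infinite-dimensional, it is a Hilbert space by Theorem \ref{wu}. Otherwise the compact group $\G_X$ preserves an inner product. The associated norm is constant on a dense subset of $\Sp_X$, so it is a multiple of the given norm.
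\end{proof}

A $1$-dimensional projection $P$ with $\|\I-P\|=1$ gives (c) with $Z=\ker P$. So the theorem contains \cite[Theorems~5.1 and~5.3]{Ta2} and an affirmative answer to ($\mathbf{Q}_{\mathrm{R}}$). For these special cases (A) can be used in place of Theorem \ref{wu}.

\begin{corollary}
Let $X$ be convex-transitive and not a Hilbert space. There is $c>0$ such that $\|Q\|\geq1+c$ whenever $Z\subset X$ has finite codimension and $Q$ is a projection on $Z$ with $0<\dim\ker Q<\infty$. Moreover, the identity is the only contraction on $X$ which differs from the identity by a compact operator.
\end{corollary}
\begin{proof}
Condition (d) fails. Apply \eqref{eq:daug} to $K=J_ZQ-J_Z$, which has finite rank and norm at least $1$. For a contraction $T$ with $T-\I$ compact, apply it to $K=T-\I$.
\end{proof}

The universal constant of Theorem \ref{universal} also yields a stability statement which is uniform over all convex-transitive spaces.

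\begin{corollary}
For all $n\in\N$ and $\delta>0$ there is $\epsilon>0$ with the following property. If a convex-transitive space $X$ has a proper $(1+\epsilon)$-complemented subspace of codimension at most $n$, then
\[
\|x+y\|^2+\|x-y\|^2\leq2(1+\delta)\big(\|x\|^2+\|y\|^2\big)\qquad(x,y\in X).
\]
\end{corollary}
\begin{proof}
Otherwise there are convex-transitive spaces $X_k$ which violate the inequality and have projections $Q_k$ with $1\leq\dim\ker Q_k\leq n$ and $\|Q_k\|\leq1+1/k$. For $k\geq12$ the space $X_k$ is reflexive by Theorem \ref{universal}, and hence almost transitive. The ultraproduct of the $X_k$ along a free ultrafilter on $\N$ is therefore transitive. On it the operators $Q_k-\I$ induce a non-zero operator $K$ of rank at most $n$ with $\|\I+K\|\leq1$. By Theorem \ref{main} the ultraproduct is a Hilbert space. But the offending pairs, normalized by $\|x\|^2+\|y\|^2=1$, give two vectors in it which violate the parallelogram law.
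\end{proof}

\begin{remark}
In the reflexive case the constant in \eqref{eq:daug} must depend on the space. Indeed, $L^p(0,1)$ is almost transitive for $1<p<\infty$, and by interpolation the averaging projection $P$ onto the constants satisfies $\|\I-P\|\leq2^{|1-2/p|}$.

We have not determined the best universal constants in the non-reflexive case. By Theorems \ref{universal} and \ref{example}, the constant for weakly compact operators lies between $1/110$ and $\sqrt2-1$, and the one for projections lies between $1.09$ and $\sqrt2$. We also leave open whether Wu's estimate for locally compact Lipschitz maps holds in all convex-transitive spaces other than Hilbert spaces.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba}
S. Banach, \emph{Th\'eorie des op\'erations lin\'eaires}, Warsaw (1932).

\bibitem{BR}
J. Becerra Guerrero and A. Rodr\'iguez-Palacios, Transitivity of the norm on Banach spaces,
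\emph{Extracta Math.} 17 (2002) 1--58.

\bibitem{BL}
Y. Benyamini and P.-K. Lin, An operator on $L^p$ without best compact approximation,
\emph{Israel J. Math.} 51 (1985) 298--304.

\bibitem{BD}
F. F. Bonsall and J. Duncan, \emph{Numerical Ranges of Operators on Normed Spaces and of Elements of Normed Algebras}, Cambridge University Press (1971).

\bibitem{Bo}
R. D. Bourgin, \emph{Geometric Aspects of Convex Sets with the Radon--Nikod\'ym Property}, Lecture Notes in Math. 993, Springer (1983).

\bibitem{Boz}
M. Bo\.zejko, Positive definite functions on the free group and the noncommutative Riesz product,
\emph{Boll. Un. Mat. Ital. A} (6) 5 (1986) 13--21.

\bibitem{CFR}
F. Cabello S\'anchez, V. Ferenczi and B. Randrianantoanina, On Mazur rotations problem and its multidimensional versions,
\emph{S\~ao Paulo J. Math. Sci.} 16 (2022) 406--458.

\bibitem{DFJP}
W. J. Davis, T. Figiel, W. B. Johnson and A. Pe\l czy\'nski, Factoring weakly compact operators,
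\emph{J. Funct. Anal.} 17 (1974) 311--327.

\bibitem{Ja}
R. C. James, Uniformly non-square Banach spaces,
\emph{Ann. of Math.} 80 (1964) 542--550.

\bibitem{KSSW}
V. Kadets, R. Shvidkoy, G. Sirotkin and D. Werner, Banach spaces with the Daugavet property,
\emph{Trans. Amer. Math. Soc.} 352 (2000) 855--873.

\bibitem{Lu}
W. Lusky, A note on rotations in separable Banach spaces,
\emph{Studia Math.} 65 (1979) 239--242.

\bibitem{NP}
I. Namioka and R. R. Phelps, Banach spaces which are Asplund spaces,
\emph{Duke Math. J.} 42 (1975) 735--750.

\bibitem{Ph}
R. R. Phelps, \emph{Convex Functions, Monotone Operators and Differentiability}, 2nd ed., Lecture Notes in Math. 1364, Springer (1993).

\bibitem{Pi}
G. Pisier, \emph{Martingales in Banach Spaces}, Cambridge University Press (2016).

\bibitem{Ra}
B. Randrianantoanina, A note on the Banach--Mazur problem,
\emph{Glasgow Math. J.} 44 (2002) 159--165.

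\bibitem{RS}
G.-C. Rota and G. Strang, A note on the joint spectral radius,
\emph{Indag. Math.} 22 (1960) 379--381.

\bibitem{SS}
J. J. Sch\"affer and K. Sundaresan, Reflexivity and the girth of spheres,
\emph{Math. Ann.} 184 (1970) 163--168.

\bibitem{Se}
J.-P. Serre, \emph{Trees}, Springer (1980).

\bibitem{Ta1}
J. Talponen, On asymptotic transitivity in Banach spaces, arXiv:math/0610547.

\bibitem{Ta2}
J. Talponen, Convex-transitive characterizations of Hilbert spaces, arXiv:0705.2526.

\bibitem{Wu}
J. Wu, Finite-codimensional geometry and nonlinear rigidity in Banach spaces, preprint, arXiv:2612.43981.

\end{thebibliography}
\end{document}
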